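\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{weyl}{Weyl's theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Powers of sequences: a short proof]{A short proof of the independence of powers\\ for convergence of ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis, Johnson, Lesigne and Wierdl proved that, given $B\subset\N$, some increasing sequence $(s_n)$ has the property that $(s_n^k)$ fails the mean ergodic theorem precisely for $k\in B$. We define such a sequence by a one-line formula and verify it using only Weyl's equidistribution theorem. No uniform estimate and no inductive choice of scales is needed. The same construction also yields their extensions to multiple averages and to pointwise convergence.
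\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}
A sequence of integers $(s_n)$ is called \emph{good for the mean ergodic theorem} if the averages
\[
\frac1N\sum_{n=1}^N f(T^{s_n}x)
\]
converge in $L^2(\mu)$ whenever $T$ is an invertible measure preserving map of a probability space $(X,\mathcal B,\mu)$ and $f\in L^2(\mu)$. All powers of the sequence $s_n=n$ are good. Can a good sequence have bad squares, or a bad sequence have good squares? Frantzikinakis, Johnson, Lesigne and Wierdl showed that every pattern of good and bad powers occurs. The purpose of this article is to give a simpler proof of their result.

\begin{thmA}[\cite{FJLW}]
For every set $B\subset\N$ there is an increasing sequence $(s_n)$ of positive integers such that
\begin{itemize}
\item if $g\in\N\setminus B$, then $(s_n^g)$ is good for the mean ergodic theorem;
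\item if $b\in B$, then $(s_n^b)$ is not good for the mean ergodic theorem.
\end{itemize}
\end{thmA}

If $B$ is empty, then $s_n=n$ works. Otherwise we list $B=\{b_0,b_1,b_2,\dots\}$, with repetitions allowed, and write $v(n)$ for the exponent of $2$ in $n$. We shall see that one can take for $(s_n)$ the increasing enumeration of
\begin{equation}\label{E:explicit}
\big\{n\in\N\colon\ [\log_2 n]+\big[\sqrt2\,n^{b_{v(n)}}\big]\text{ is even}\big\}.
\end{equation}

As in \cite{FJLW}, we work with the following form of the theorem, where $e(t)=e^{2\pi it}$. Its first item gives the first item of Theorem~A by the spectral theorem and bounded convergence. Its second item gives the second by considering the rotation by $\alpha$.

\begin{thmAp}
For every set $B\subset\N$ and every irrational $\alpha$ there is an increasing sequence $(s_n)$ of positive integers such that
\begin{itemize}
\item $\frac1N\sum_{n=1}^N e(s_n^g\beta)$ converges for all $g\in\N\setminus B$ and $\beta\in\R$;
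\item $\frac1N\sum_{n=1}^N e(s_n^b\alpha)$ diverges for all $b\in B$.
\end{itemize}
\end{thmAp}

The whole proof is in Section~\ref{S:single}. Earlier results of the same kind concern additive bases (\cite{DES}, \cite{DF}) and sets of recurrence (\cite{FLW2}).

\subsection{Definitions and generalizations}
Two extensions of Theorem~A are proved in \cite{FJLW}, and our construction gives both. By a \emph{system} we mean a quadruple $(X,\mathcal B,\mu,T)$ as above.

\begin{definition}
A sequence $(s_n)$ is \emph{good for $\ell$-convergence} if
\[
\frac1N\sum_{n=1}^N f_1(T^{s_n}x)f_2(T^{2s_n}x)\cdots f_\ell(T^{\ell s_n}x)
\]
converges in $L^2(\mu)$ for all systems and all $f_1,\dots,f_\ell\in L^\infty(\mu)$.
\end{definition}

\begin{theorem}[\cite{FJLW}]\label{T:multiple}
For every $B\subset\N$ and $\ell\in\N$ there is an increasing sequence $(s_n)$ of positive integers such that, for $k\in\N$, the sequence $(s_n^k)$ is good for $\ell$-convergence if and only if $k\notin B$.
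\end{theorem}

\begin{definition}
A sequence $(s_n)$ is \emph{good for the pointwise ergodic theorem} if $\frac1N\sum_{n=1}^N f(T^{s_n}x)$ converges almost everywhere for all systems and all $f\in L^2(\mu)$.
\end{definition}

\begin{theorem}[\cite{FJLW}]\label{T:pointwise}
The sequence in Theorem~A can be chosen so that $(s_n^g)$ is good for the pointwise ergodic theorem for every $g\in\N\setminus B$.
\end{theorem}

Here, as in \cite{FJLW}, these two results rely on the fact that $(n^g)$ is good for $\ell$-convergence (Host and Kra \cite{HK1}, \cite{HK2}, Leibman \cite{L1}) and for the pointwise ergodic theorem (Bourgain \cite{Bou}). This also settles their case $B=\emptyset$, so from now on $B$ is nonempty.

\subsection{Further remarks}
The only earlier proof of Theorem~A that we know is the original one. We take from it the way divergence is produced: an integer $n$ is kept or discarded according to the position of $n^b\alpha$ modulo $1$, and the rule is reversed at every power of $2$.

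The difficulty is to handle infinitely many exponents $b$. In \cite{FJLW} they take turns on successive pairs of dyadic blocks, so polynomials of unbounded degree keep governing a fixed proportion of $[1,N]$. This calls for exponential sum estimates that are uniform in $\beta$, an inductive schedule that delays each exponent until its estimates apply, and an argument for joining the blocks.

Our new step is to give each exponent an arithmetic progression of its own, once and for all. A progression has positive density, which is enough to cause divergence. All but finitely many of the progressions lie in a set of arbitrarily small density, so convergence can be checked on one progression at a time, where the polynomial is fixed. The uniform estimates and the schedule are then unnecessary, and joining the blocks becomes a summation by parts.

For the same reason, Theorem~\ref{T:multiple} no longer needs the estimate, uniform over all systems, that is proved in \cite{FJLW} by PET induction. In Theorem~\ref{T:pointwise} we use a generic $\alpha$ in place of the golden mean, which shortens the exponential sum estimate.

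\bigskip
\noindent{\bf Notation:} We write $\N=\{1,2,\dots\}$, $\T=\R/\Z$, $Tf=f\circ T$, and $[t]$ for the integer part of $t$. A sequence $(u_n)$ in a Banach space has \emph{mean} $L$ if $\frac1N\sum_{n=1}^Nu_n\to L$. Its \emph{mean along} an infinite set $P\subset\N$ is the mean of the subsequence indexed by $P$. When $P$ has density $\delta>0$, having mean $L$ along $P$ is the same as $(\one_P(n)u_n)$ having mean $\delta L$. A \emph{progression} is an infinite arithmetic progression in $\N$.

\section{Single mean convergence}\label{S:single}
In this section we prove Theorem~A$'$. We call a real polynomial \emph{irrational} if it has an irrational coefficient other than the constant term.

\begin{weyl}[\cite{We}]
If $p$ is an irrational polynomial and $F$ is Riemann integrable on $\T$, then $\big(F(p(n))\big)$ has mean $\int_\T F$ along every progression.
\end{weyl}

This is the usual statement applied to $p(dn+r)$, which is again irrational.

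\subsection{Definition of the sequence $(s_n)$}\label{SS:def}
Fix an irrational $\alpha$ and a listing $B=\{b_0,b_1,\dots\}$, and put
\begin{equation}\label{E:p}
p_j(n)=n^{b_j}\alpha\qquad(j\ge0).
\end{equation}
Let $P_j$ be the progression of odd multiples of $2^j$. The sets $P_0,P_1,\dots$ partition $\N$, and $P_j$ has density $2^{-j-1}$. Using the square wave $\phi(t)=(-1)^{[2t]}$ on $\T$, we define two sequences of signs,
\[
\e_n=(-1)^{[\log_2n]},\qquad\qquad w_n=\phi(p_j(n))\quad\text{for }n\in P_j .
\]
Let $(s_n)$ be the increasing enumeration of $S=\{n\in\N\colon w_n=\e_n\}$, so that
\begin{equation}\label{E:S}
\one_S(n)=\tfrac12(1+\e_nw_n).
\end{equation}
For $\alpha=\sqrt2/2$ this is the set \eqref{E:explicit}. Up to the end of Proposition~\ref{P:main} we use only the following property of the polynomials \eqref{E:p}:
\begin{enumerate}
\item[(p)] Each $p_j$ has positive degree and irrational leading coefficient, and any two of them that have the same degree are equal.
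\end{enumerate}

\subsection{Computing means}
\begin{lemma}\label{L:means}
Let $(u_n)$ be a bounded sequence in a complex Banach space.
\begin{enumerate}
\item[(i)] Fix $j\geq 0$. If $\big(e(mp_j(n))u_n\big)$ has mean $0$ along $P_j$ for every integer $m\ne0$, then so does $(w_nu_n)$.
\item[(ii)] If $(u_n)$ has mean $L_j$ along $P_j$ for every $j$, then it has mean $\sum_j2^{-j-1}L_j$.
\item[(iii)] If $(u_n)$ has mean $0$, then so does $(\e_nu_n)$. If $(u_n)$ has a nonzero mean, then $(\e_nu_n)$ has no mean.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\psi$ be a partial sum of the Fourier series of $\phi$. It has no constant term, so $\big(\psi(p_j(n))u_n\big)$ has mean $0$ along $P_j$. By Weyl's theorem, the error $|\phi-\psi|(p_j(n))$ has mean $\int_\T|\phi-\psi|$ along $P_j$, and this can be made arbitrarily small.

(ii) The integers outside $P_0\cup\dots\cup P_{J-1}$ are the multiples of $2^J$. They contribute at most $2^{-J}\sup_n\|u_n\|$ to $\frac1N\sum_{n\le N}u_n$. Let $N\to\infty$ and then $J\to\infty$.

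(iii) If $U_N=\sum_{n\le N}u_n$ is $o(N)$, summation by parts gives
\[
\Big\|\sum_{n\le N}\e_nu_n\Big\|\le\|U_N\|+2\sum_{2\le 2^i\le N}\|U_{2^i-1}\|=o(N).
\]
Now let $(u_n)$ have mean $L\ne0$. Then $(\e_nu_n-\e_nL)$ has mean $0$, so it suffices to see that $(\e_n)$ has no mean. If it had one, its averages over $[2^i,2^{i+1})$ would converge, whereas they equal $(-1)^i$.
\end{proof}

\subsection{The sequence $(s_n)$ has the required properties}
\begin{proposition}\label{P:main}
Assume \textup{(p)}. Then $S$ has density $1/2$, and the following hold.
\begin{enumerate}
\item[(s1)] For every $k\geq 0$, the sequence $\big(e(p_k(s_n))\big)$ has no mean.
\item[(s2)] Let $(u_n)$ be a bounded sequence with mean $L$ in a complex Banach space. If $\big(e(mp_j(n))u_n\big)$ has mean $0$ along $P_j$ for all $j\geq 0$ and all integers $m\ne0$, then $(u_{s_n})$ has mean $L$.
\end{enumerate}
\end{proposition}

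\begin{proof}
Let $(u_n)$ be as in (s2). By parts (i) and (ii) of Lemma~\ref{L:means}, the sequence $(w_nu_n)$ has mean $0$. By part (iii), so does $(\e_nw_nu_n)$. Hence $(\one_S(n)u_n)$ has mean $L/2$, by \eqref{E:S}. Weyl's theorem allows the choice $u_n=1$, so $S$ has density $1/2$, and (s2) follows.

For (s1), let $u_n=e(p_k(n))$. If $p_j\ne p_k$, then $mp_j+p_k$ is irrational for every $m\ne0$, by (p). So $(w_nu_n)$ has mean $0$ along $P_j$, by Weyl's theorem and part (i). If $p_j=p_k$, which happens at least for $j=k$, then its mean along $P_j$ is
\[
\int_0^1\phi(t)e(t)\,dt=\frac{2i}{\pi}.
\]
Thus $(w_nu_n)$ has a nonzero mean by part (ii), and $(\e_nw_nu_n)$ has no mean by part (iii). Since $(u_n)$ has mean $0$, it follows from \eqref{E:S} that $(\one_S(n)u_n)$ has no mean. This is (s1).
\end{proof}

\begin{proof}[Proof of Theorem~A$\,'$]
The claim for $b\in B$ is (s1). For $g\notin B$ and $\beta\in\R$, put $u_n=e(n^g\beta)$. This sequence has a mean, by periodicity if $\beta$ is rational and by Weyl's theorem otherwise. Since $b_j\ne g$, the polynomial $mn^{b_j}\alpha+n^g\beta$ is irrational for every $m\ne0$. So by Weyl's theorem (s2) applies, and $\big(e(s_n^g\beta)\big)$ has a mean.
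\end{proof}

This completes the proof of Theorem~A. The rest of the article concerns only the two extensions.

\section{Multiple mean convergence}
In this section we prove Theorem~\ref{T:multiple}. The case $\ell=1$ was treated above, so let $\ell\ge2$.

\subsection{Definition of the sequence $(s_n)$}
We use the construction of Section~\ref{SS:def} with
\[
p_j(n)=(n^{\ell b_j}+n^{b_j})\alpha .
\]
These polynomials satisfy (p). They come from \cite{FLW2} and are also the ones used in \cite{FJLW}. The reason for choosing them is the next lemma. For the progression $\N$ it is due to Frantzikinakis, Lesigne and Wierdl \cite{FLW2} and is quoted without proof in \cite{FJLW}. We include a proof in Section~\ref{SS:nil}.

\begin{lemma}\label{L:nil}
Let $\ell\geq 2$, let $b\ne g$ be positive integers, and let $\theta$ be irrational. For every system and all $f_1,\dots,f_\ell\in L^\infty(\mu)$, the sequence
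\[
e\big((n^{\ell b}+n^b)\theta\big)\prod_{i=1}^\ell T^{in^g}f_i
\]
has mean $0$ in $L^2(\mu)$ along every progression.
\end{lemma}

\subsection{The sequence $(s_n)$ has the required properties}
\begin{proof}[Proof of Theorem~\ref{T:multiple}]
Let $g\notin B$. The sequence $u_n=\prod_{i=1}^\ell T^{in^g}f_i$ has a mean in $L^2(\mu)$ (\cite{HK2}, \cite{L1}). By Lemma~\ref{L:nil} with $\theta=m\alpha$, it satisfies the hypothesis of (s2). Hence $(s_n^g)$ is good for $\ell$-convergence.

For the bad exponents we use an affine map, as in \cite{FLW1}. On $\T^\ell$ let
\[
T(x_1,\dots,x_\ell)=(x_1+\alpha,\ x_2+x_1,\ \dots,\ x_\ell+x_{\ell-1}).
\]
The last coordinate of $T^kx$ is $h(k)=\binom k\ell\alpha+\sum_{r=0}^{\ell-1}\binom krx_{\ell-r}$. Put $c_i=(-1)^{\ell-i}\binom\ell i$. Taking the $\ell$-th difference with step $k$ gives $\sum_{i=0}^\ell c_ih(ik)=k^\ell\alpha$. So the functions $f_1(x)=e(c_1x_\ell+x_1)$ and $f_i(x)=e(c_ix_\ell)$, $2\le i\le\ell$, satisfy
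\[
\prod_{i=1}^\ell f_i(T^{ik}x)=e(x_1-c_0x_\ell)\,e\big((k^\ell+k)\alpha\big).
\]
For $k=s_n^{b_j}$ the last factor is $e(p_j(s_n))$, which has no mean by (s1). Hence $(s_n^{b_j})$ is not good for $\ell$-convergence.
\end{proof}

\section{Pointwise convergence}
In this section we prove Theorem~\ref{T:pointwise} by showing that the sequence of Section~\ref{SS:def}, with $p_j(n)=n^{b_j}\alpha$, works for almost every $\alpha$. The passage from exponential sums to pointwise convergence is the standard one, also used in \cite{FJLW}.

\subsection{The choice of $\alpha$}
For positive integers $b\ne g$ and $\theta\in\R$, put
\begin{equation}\label{E:A}
A_N(\alpha,\beta)=\frac1N\sum_{n=1}^Ne(n^b\alpha+n^g\beta+n\theta).
\end{equation}
Lemma~\ref{L:sum} in the Appendix gives $c>0$ such that $\int_\T\sup_\beta|A_N(\alpha,\beta)|^2\,d\alpha=O(N^{-c})$. Let $N_k=k^K$, where $K>1/c$ is an integer. For $m\neq 0$ the map $\alpha\mapsto m\alpha$ preserves Lebesgue measure on $\T$, so almost every $\alpha$ satisfies
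\begin{equation}\label{E:summable}
\sum_{k=1}^\infty\sup_\beta|A_{N_k}(m\alpha,\beta)|^2<\infty .
\end{equation}
We fix an irrational $\alpha$ for which this holds for all $b\ne g$, all integers $m\ne0$ and all rational $\theta$.

\subsection{The sequence $(s_n)$ has the required properties}
\begin{proof}[Proof of Theorem~\ref{T:pointwise}]
The conclusions of Theorem~A hold by Section~\ref{S:single}. Let $g\notin B$, and suppose first that $f$ is bounded. For $b\in B$, $m\ne0$ and rational $\theta$, the spectral theorem gives
\[
\Big\|\frac1N\sum_{n=1}^Ne(mn^b\alpha+n\theta)\,T^{n^g}f\Big\|_2\le\sup_\beta|A_N(m\alpha,\beta)|\cdot\|f\|_2 .
\]
By \eqref{E:summable}, these averages tend to $0$ almost everywhere along $(N_k)$. They then do so along all $N$, because $f$ is bounded and $N_{k+1}/N_k\to1$. Each $\one_{P_j}(n)$ is a finite linear combination of sequences $e(n\theta)$ with $\theta$ rational. Moreover, $u_n=f(T^{n^g}x)$ has a mean for almost every $x$ by Bourgain's theorem. So for almost every $x$ we can apply (s2), and $\frac1N\sum_{n\le N}f(T^{s_n^g}x)$ converges.

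Since $S$ has positive density, $s_N\le CN$ for some constant $C$. For $f\in L^2(\mu)$ it follows that
\[
\sup_N\Big|\frac1N\sum_{n=1}^NT^{s_n^g}f\Big|\le C\sup_N\frac1N\sum_{n=1}^NT^{n^g}|f| .
\]
Bourgain's maximal inequality \cite{Bou} states that the right side has $L^2$ norm $O(\|f\|_2)$. The set of $f\in L^2(\mu)$ for which our averages converge almost everywhere is therefore closed. It contains the bounded functions, so it is all of $L^2(\mu)$.
\end{proof}

\section{Appendix}
We prove the two lemmas used for the extensions.

\subsection{An exponential sum estimate}
Bounds for Weyl sums that are uniform in some coefficients, for almost all values of the others, are studied in \cite{Wo} and \cite{CS}. Replacing the supremum by a finite net, as we do below, is a standard step there. We need only some power saving, and classical tools give it.

\begin{lemma}\label{L:sum}
For $b\ne g$ there is $c=c(b,g)>0$ such that the averages \eqref{E:A} satisfy
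\[
\int_\T\sup_\beta|A_N(\alpha,\beta)|^2\,d\alpha=O(N^{-c}).
\]
\end{lemma}

\begin{proof}
We use Weyl's inequality \cite[Lemma 2.4]{Va}: if a real polynomial $p$ of degree $d\geq 2$ has leading coefficient $t$, and $|t-a/q|\le q^{-2}$ with $a,q$ coprime, then for every $\eta>0$
\[
\frac1N\sum_{n=1}^Ne(p(n))=O_{d,\eta}\Big(N^\eta\big(q^{-1}+N^{-1}+qN^{-d}\big)^{2^{1-d}}\Big).
\]
Put $d=\max(b,g)\ge2$ and $Q=N^{1/5}$. Let $M\subset\T$ consist of the points within $QN^{-d}$ of a fraction with denominator at most $Q$. It is a union of at most $Q^2$ arcs of length $2QN^{-d}$. By Dirichlet's theorem, every $t$ satisfies $|t-a/q|\le Q/(qN^d)$ for some coprime $a,q$ with $1\leq q\le N^d/Q$. If $t\notin M$, then $q>Q$. Hence there is $c'>0$ such that $A_N(\alpha,\beta)=O(N^{-c'})$ whenever the coefficient of $n^d$ in \eqref{E:A} lies outside $M$.

If $b>g$, that coefficient is $\alpha$. We are then done, since $|A_N|\leq 1$ and $M$ has measure at most $2Q^3N^{-2}$.

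If $b<g$, that coefficient is $\beta$, and it remains to treat $\beta\in M$. Choose a set $E$ of $O(Q^4)$ points such that every point of $M$ is within $Q^{-1}N^{-g}$ of $E$. Since $|\partial A_N/\partial\beta|\le2\pi N^g$, we have
\[
\sup_{\beta\in M}|A_N(\alpha,\beta)|^2\le O(Q^{-2})+2\sum_{\beta\in E}|A_N(\alpha,\beta)|^2 .
\]
By orthogonality, $\int_\T|A_N(\alpha,\beta)|^2d\alpha=1/N$ for each $\beta$. So the integral of the right side is $O(Q^{-2}+Q^4/N)=O(N^{-1/5})$.
\end{proof}

\subsection{Orthogonality to multiple averages}\label{SS:nil}
We prove Lemma~\ref{L:nil} by the reduction to affine maps used in \cite{FK}, \cite{F} and \cite{FLW2}, and we claim no novelty for the method. An \emph{$\ell$-step nilmanifold} is a compact quotient $G/\Gamma$ of an $\ell$-step nilpotent Lie group by a discrete subgroup. With Haar measure and a translation it is an \emph{$\ell$-step nilsystem}. We write $G_0$ for the identity component of $G$, and $\mathcal Z_k(T)$ for the Host--Kra factors of a system on a Lebesgue space. We use the following general facts, which are collected in \cite[Section 4]{FLW2}.

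\begin{enumerate}
\item[(n1)] (\cite{HK1}) If $T$ is ergodic, then $\mathcal Z_\ell(T)$ is an inverse limit of $\ell$-step nilsystems. If a bounded $f$ is orthogonal to $\mathcal Z_\ell(T)$, then $f\otimes\bar f$ is orthogonal to $\mathcal Z_{\ell-1}(T\times T)$.
\item[(n2)] (\cite[Theorem A]{F} and ergodic decomposition) If $\ell\ge2$ and one of the bounded functions $f_i$ is orthogonal to $\mathcal Z_{\ell-1}(T)$, then $\prod_{i=1}^\ell T^{in^g}f_i$ has mean $0$ in $L^2$.
\item[(n3)] (\cite{L2}) For $a\in G$ and $x\in G/\Gamma$ there is $d\in\N$ such that, for every $r$, the closure of $\{a^{dk+r}x\colon k\in\N\}$ is a connected sub-nilmanifold on which $a^d$ acts as a translation.
\item[(n4)] (\cite{L2}) Let $G/\Gamma$ be connected, $x\in G/\Gamma$, $a_1,a_2\in G$ and $q_1,q_2\in\Z[t]$. Then $\big(a_1^{q_1(t)}a_2^{q_2(t)}x\big)_{t\in\N}$ is equidistributed in $G/\Gamma$ if its image in $G/([G_0,G_0]\Gamma)$ is equidistributed.
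\item[(n5)] (\cite{FK}) Let $G/\Gamma$ be connected and $\ell$-step, with $G_0$ abelian. Then each translation is conjugate, by a homeomorphism respecting Haar measure, to an affine map $y\mapsto Ay+y_0$ of a torus with $(A-I)^\ell=0$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{L:nil}]
Write $p(n)=(n^{\ell b}+n^b)\theta$ and $u_n=\prod_{i=1}^\ell T^{in^g}f_i$. Passing to a shift model of the factor generated by the $f_i$, and then to ergodic components, we can assume that the space is Lebesgue and $T$ is ergodic. Suppose that some $f_i$ is orthogonal to $\mathcal Z_\ell(T)$. For any weights $|z_n|\le1$, the Cauchy--Schwarz inequality, (n1), and (n2) for $T\times T$ give
\[
\Big\|\frac1N\sum_{n=1}^Nz_nu_n\Big\|_2^4\le\frac1{N^2}\sum_{n,n'=1}^N|\langle u_n,u_{n'}\rangle|^2=\Big\|\frac1N\sum_{n=1}^Nu_n\otimes\overline{u_n}\Big\|_2^2\longrightarrow0 .
\]
So we can replace each $f_i$ by its conditional expectation on $\mathcal Z_\ell(T)$. By (n1) and approximation in $L^2$, we can then assume that $X$ is an $\ell$-step nilsystem and the $f_i$ are continuous. Now $T\times T^2\times\dots\times T^\ell$ is a translation of the $\ell$-step nilmanifold $X^\ell$. By bounded convergence, it suffices to show that
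\[
e(p(n))\,F(a^{n^g}x)
\]
has mean $0$ along every progression, whenever $G/\Gamma$ is an $\ell$-step nilmanifold, $a\in G$, $x\in G/\Gamma$, and $F$ is continuous.

Take $d$ from (n3). After splitting the progression, we can assume that it is $n=Dt+r$ with $d\mid D$. Then $n^g=dq(t)+r^g$ with $q\in\Z[t]$. Put $y=a^{r^g}x$ and $\tau=a^d$, and let $Y$ be the closure of the $\tau$-orbit of $y$, a connected nilmanifold. It is enough to prove that
\[
\big(\tau^{q(t)}y,\ p(Dt+r)\big)_{t\in\N}
\]
is equidistributed in $Y\times\T$. By (n4) and (n5), we can assume that $Y$ is a torus and that $\tau$ is an affine map with linear part $A$ satisfying $(A-I)^\ell=0$. The orbit of $y$ is still dense.

Let $\chi$ be a character of $Y$. Expanding the powers of $A=I+(A-I)$ shows that $\chi(\tau^ky)=e\big(R(dk+r^g)\big)$ for a real polynomial $R$ of degree at most $\ell$. In particular $\chi(\tau^{q(t)}y)=e(R(n^g))$. By Weyl's criterion and Weyl's theorem, it remains to check that the polynomial
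\[
R(n^g)+mp(n),\qquad m\in\Z,
\]
is irrational unless $m=0$ and $\chi$ is trivial. If $m=0$ and $\chi$ is nontrivial, then $\chi$ takes infinitely many values on the dense orbit of $y$, so $R$ is irrational, and so is $R(n^g)$. If $m\ne0$, note that $R(n^g)$ involves only the exponents $0,g,\dots,\ell g$. So the irrational number $m\theta$ is the coefficient of $n^{\ell b}$ when $b>g$, and of $n^b$ when $b<g$.
\end{proof}

\end{document}
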